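\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\wh}{\widehat}
\newcommand{\wE}{\widehat{\mathcal{E}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{A short proof that a local Lie algebra\\ determines its base manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Grabowski says that every isomorphism between the Lie
algebras of Jacobi-hamiltonian vector fields of two local Lie algebras,
or Lie algebroids, comes from a diffeomorphism between the open supports
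of the anchors. We give a short proof which covers the smooth,
real-analytic and Stein cases at once. The Cayley--Hamilton theorem takes
the place of the theory of finite-codimensional ideals. Joris's theorem
on functions with smooth square and cube is not needed, because the
coordinates of the diffeomorphism are obtained by dividing one section
by another.

\bigskip\noindent
\textit{\textbf{MSC 2020:} Primary 17B66; Secondary 17B65, 53D10, 53D17.}

\medskip\noindent
\textit{\textbf{Key words:} Shanks--Pursell theorem; local Lie algebras;
Jacobi brackets; Lie algebroids; isotropy representation.}
\end{abstract}

\section{Introduction}

Shanks and Pursell \cite{PS} showed how to recover a smooth manifold from
its Lie algebra of compactly supported vector fields, with points
represented by maximal ideals. Amemiya \cite{Am} and Grabowski \cite{G78}
represented points by subalgebras of finite codimension, which also works
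for analytic manifolds. For Lie algebras which are modules over the
functions this method is well understood, and Grabowski and Grabowska
\cite{GG} applied it to Lie algebroids.

Hamiltonian vector fields do not form such a module. The symplectic and
contact cases were treated by Omori \cite{O} (see also \cite{G85,AG}),
and a result for Jacobi brackets was announced in \cite{G00}. The general
theorem, covering all local Lie algebras of Kirillov \cite{Ki} and all
Lie algebroids with no regularity assumption on the anchor, is due to
Grabowski \cite{G07}. His proof, the only one known to us, has two
substantial parts. To recover the points, he develops a theory of
algebras which are noetherian in finite codimension and combines it with
bracket identities for products of arbitrarily many functions. To show
that the resulting bijection is smooth, he applies the theorem of Joris
\cite{Jo} that a function is smooth whenever its square and its cube are.
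That theorem is delicate, even with the simplified proof of Amemiya and
Masuda \cite{AM} (see the account in \cite{KMW}).

In this note we prove Grabowski's theorem in full (Theorem~\ref{main})
without either of these tools. For the first part, we observe that a
certain subspace of finite codimension is stable under multiplication by
a given function, and we apply the Cayley--Hamilton theorem
(Lemma~\ref{key}). For the second part, we show that for line bundles the
identity
\[
[X,f^2X]=2f\,[X,fX]
\]
is carried over by any isomorphism. It expresses the transported function
$f$ as a quotient of two sections, so its regularity is evident.

The overall plan is that of \cite{G07}. So are the identities of
Section~2, the idea of excluding ideals of finite codimension, and the
auxiliary sets $U$ and $I$ of Section~4, which go back to \cite{G85}.
Everything we need from these sources is proved again below. The only
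results we quote are the embedding theorems and, in the analytic cases,
Cartan's Theorems A and B. The proof in \cite{G07} relies on embeddings
and coherent sheaves as well.

\section{Lie QD-algebroids}

The letter $\cC$ stands for one of three classes: smooth or real-analytic,
with $\K=\mathbb R$, or holomorphic, with $\K=\mathbb C$. Base manifolds
are Hausdorff and second countable, and they are Stein in the holomorphic
case. Bundles, sections and vector fields are of class $\cC$. Lie
algebras and their isomorphisms are taken over $\K$, with no continuity
assumed. For a vector bundle $E\to N$ of positive rank, $\E$ denotes the
module of its global sections over $\A=\cC(N)$.

\begin{defi}[\cite{G03,G07}]
A \emph{Lie QD-algebroid} is a vector bundle $E\to N$ with a Lie bracket
on $\E$ and a Lie algebra homomorphism $X\mapsto\wh X$ from $\E$ to the
vector fields on $N$, the \emph{anchor}, such that
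\begin{equation}\label{leib}
[X,fY]=f[X,Y]+\wh X(f)Y\qquad(X,Y\in\E,\ f\in\A).
\end{equation}
The image $\wE$ of the anchor is the Lie algebra of
\emph{Jacobi-hamiltonian vector fields}. The \emph{open support} of the
anchor is
\[
S=\{p\in N:\ \wh X(p)\ne0\text{ for some }X\in\E\}.
\]
\end{defi}

Lie algebroids are the case of an $\A$-linear anchor, and Kirillov's
local Lie algebras are the case $\rank E=1$. The failure of
$\A$-linearity is measured by
\[
\Lambda_X(g,f)=\wh{gX}(f)-g\wh X(f).
\]

\begin{prop}[cf.\ \cite{G03,G07}]\label{ident}
Each $\Lambda_X$ is a skew-symmetric bi-derivation of $\A$, and
$\Lambda_X=0$ if $\rank E>1$. For $X,Y\in\E$, $f\in\A$ and every
polynomial $P\in\K[t]$,
\begin{align}
\wh{P(f)X}&=P(f)\wh X+P'(f)\Lambda_X(f,\cdot),\label{chain}\\
[f^2X,Y]&=2[fX,fY]-[X,f^2Y].\label{square}
\end{align}
\end{prop}

\begin{proof}
Expanding $[gX,fY]$ by \eqref{leib} in the two possible orders gives
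\[
\Lambda_X(g,f)Y=-\Lambda_Y(f,g)X .
\]
If $X(p)$ does not span the fibre $E_p$, choose $Y$ with
$Y(p)\notin\K X(p)$ (see (B) below) to find that $\Lambda_X$ vanishes at
$p$. If it does, take $Y=X$ to find that $\Lambda_X$ is skew-symmetric at
$p$. Thus $\Lambda_X$ is skew-symmetric, and it is zero if $\rank E>1$.
It is a derivation in the second argument, hence also in the first, which
gives \eqref{chain}. By \eqref{leib}, the two sides of \eqref{square}
differ by $2\Lambda_X(f,f)Y=0$.
\end{proof}

\section{Facts about functions and sections}

We use three standard properties of $N$ and $E$.
\begin{itemize}
\item[(A)] There is a closed embedding $(x_1,\dots,x_n):N\to\K^n$ of
class $\cC$.
\item[(B)] Every vector of $E$ is the value of a global section.
\item[(C)] Let $h_1,\dots,h_r\in\A$. If $X\in\E$ can be written near each
point as $\sum h_jY_j$ with local sections $Y_j$, then
$X\in\sum h_j\E$.
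\end{itemize}
In the smooth case these follow from Whitney's embedding theorem and
partitions of unity. In the analytic cases (A) is the embedding theorem,
(B) is Cartan's Theorem A, and (C) is Theorem B for the coherent kernel of
the sheaf map $(Y_j)\mapsto\sum h_jY_j$. See \cite[Chapters V and VII]{Ho}
for Stein manifolds and \cite{Ca,Gr} for real-analytic ones.

Let $J_p\subset\A$ be the ideal of functions vanishing at $p$. Taylor's
formula and (C), applied to the monomials of degree $k$ in the functions
$x_i-x_i(p)$, show that $J_p^k\E$ is the space of sections with zero
$(k-1)$-jet at $p$. In particular $J_p^k\E$ has finite codimension, and
$\E/J_p\E=E_p$. Applied to the trivial line bundle with $k=2$, this also
identifies derivations of $\A$ with vector fields.

\begin{lem}\label{order}
Let $\xi$ be a vector field and let $f,h\in\A$ satisfy $\xi(f)(p)\ne0$
and $h(p)\ne0$. If $P$ is a non-zero polynomial, then no $\xi$-invariant
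subspace of $J_p$ contains $hP(f)$.
\end{lem}

\begin{proof}
Write $hP(f)=v\cdot(f-f(p))^m$ with $m\ge0$ and $v(p)\ne0$. The value of
$\xi^m(hP(f))$ at $p$ is $m!\,v(p)\,(\xi(f)(p))^m\ne0$.
\end{proof}

\begin{lem}\label{finite}
Suppose that an ideal $I\subset\A$ contains $P_1(x_1),\dots,P_n(x_n)$ for
some non-zero polynomials $P_i$. Then its set $Z$ of common zeros is
finite, and $\bigcap_{p\in Z}J_p^k\E\subset I\E$ for $k=\sum\deg P_i$.
(An empty intersection is $\E$.)
\end{lem}

\begin{proof}
The functions $P_i(x_i)$ have finitely many common zeros. Adding finitely
many elements of $I$ to them, we get $h_1,\dots,h_r\in I$ with common
zero set exactly $Z$. Near a point outside $Z$, some $h_j$ is invertible.
Near $p\in Z$, the function $P_i(x_i)$ divides
$(x_i-x_i(p))^{\deg P_i}$, so each monomial of degree $k$ in the
$x_i-x_i(p)$ is divisible by some $h_j$. Now apply Taylor's formula
and~(C).
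\end{proof}

\section{Spectra and isotropy}

Fix a Lie QD-algebroid $E\to N$. For $p\in S$, the space
\[
L_p=\{X\in\E:\ \wh X(p)=0\}
\]
is a Lie subalgebra of finite codimension. We characterize these
subalgebras using a slight variant of the spectrum of \cite{G07}.

\begin{defi}
A subalgebra of a Lie algebra $\mathfrak g$ is \emph{admissible} if it
has finite codimension and contains no finite-codimensional ideal of
$\mathfrak g$. The \emph{spectrum} $\Sp(\mathfrak g)$ is the set of
maximal members of the family of admissible subalgebras.
\end{defi}

\begin{lem}\label{key}
Let $L\subset\E$ be a Lie subalgebra of finite codimension and put
$U=\{X\in\E:[X,\E]\subset L\}$. For each $f\in\A$ there is a non-zero
polynomial $P$ with $P(f)\E\subset U$.
\end{lem}

\begin{proof}
The space $U$ contains the kernel of the representation of $L$ on $\E/L$,
so it has finite codimension. Hence so does $V=\{X\in U:fX\in U\}$. If
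$X\in V$, then $f^2X\in U$ by \eqref{square}, so $fV\subset V$. Take for
$P$ the characteristic polynomial of multiplication by $f$ on $\E/V$.
\end{proof}

\begin{theo}\label{points}
The map $p\mapsto L_p$ is a bijection from $S$ onto $\Sp(\E)$.
\end{theo}

\begin{proof}
It suffices to prove the following three statements.

\smallskip\noindent
\emph{Every admissible $L$ lies in some $L_p$ with $p\in S$.}
Let $U$ be as in Lemma~\ref{key}, and let $Z$ be the zero set of the
ideal $I=\{h\in\A:h\E\subset U\}$. By that lemma, $I$ contains a non-zero
polynomial in any given function. By Lemma~\ref{finite}, $Z$ is finite
and $U$ contains $K=\bigcap_{p\in Z}J_p^k\E$ for some $k$.

Suppose that $Z\cap S=\emptyset$. Then $\wE$ preserves $J_p$ for each
$p\in Z$, so $K$ is a Lie ideal by \eqref{leib}. As
$[K,\E]\subset K\cap L$, the space $K\cap L$ is an ideal of $\E$ of
finite codimension, contrary to admissibility. So there is a point
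$p\in Z\cap S$.

Let $Y\in L$. The Jacobi identity gives $[Y,U]\subset U$. Therefore
\[
\wh Y(h)X=[Y,hX]-h[Y,X]\in U\qquad(h\in I,\ X\in\E),
\]
and $I$ is a $\wh Y$-invariant subspace of $J_p$. By Lemma~\ref{order},
$\wh Y(f)(p)=0$ for every $f$, that is, $Y\in L_p$.

\smallskip\noindent
\emph{Each $L_p$ with $p\in S$ is admissible.}
Suppose that $K\subset L_p$ is an ideal of $\E$ of finite codimension.
Choose $X$ and $f$ with $\wh X(f)(p)\ne0$, and then a polynomial $P\ne0$
with $P(f)X\in K$. The functions $\wh Y(h)$, with $Y\in K$ and $h\in\A$,
span a subspace of $J_p$. It is $\wh X$-invariant, since
$\wh X(\wh Y(h))=\wh{[X,Y]}(h)+\wh Y(\wh X(h))$. By \eqref{chain} it
contains $\wh{P(f)X}(f)=\wh X(f)P(f)$, which contradicts
Lemma~\ref{order}.

\smallskip\noindent
\emph{If $p,q\in S$ are distinct, then $L_p\not\subset L_q$.}
Choose $X\notin L_q$ and $f$ with $f(p)=0$, $f(q)=1$. By \eqref{chain},
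the section $(3f^2-2f^3)X$ belongs to $L_p$ but not to $L_q$.
\end{proof}

A subalgebra of $\wE$ is admissible exactly when its preimage in $\E$ is,
and each $L_p$ contains the kernel of the anchor. This gives the
following.

\begin{cor}\label{hatpoints}
The map $p\mapsto\wh L_p=\{\xi\in\wE:\xi(p)=0\}$ is a bijection from $S$
onto $\Sp(\wE)$.
\end{cor}

For $p\in S$, the Lie algebra $L_p$ acts on the space
$D_p=\E/L_p=\wE/\wh L_p\subset T_pN$ by the \emph{isotropy
representation}
\[
\rho_p(W):\ \wh Y(p)\longmapsto[\wh W,\wh Y](p).
\]
We call $p$ \emph{modular} if $J_p\E\subset L_p$. By
Proposition~\ref{ident}, all points of $S$ are modular when $\rank E>1$.
Note also that, since $[X,gY](p)=\wh X(g)(p)Y(p)$ for $g\in J_p$,
\begin{equation}\label{nonzero}
\text{for each $p\in S$ there are $X,Y\in\E$ with $[X,Y](p)\ne0$.}
\end{equation}

\begin{lem}\label{iso}
Let $p\in S$.
\begin{itemize}
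\item[(a)] If $g\in J_p$ and $X\in\E$, then $g^2X\in L_p$ and
$\rho_p(g^2X)$ is nilpotent.
\item[(b)] If $\rank E=1$, $W\in L_p$ and $\rho_p(W)$ is nilpotent, then
$[W,Y](p)=0$ for all $Y\in\E$.
\item[(c)] The point $p$ is modular if and only if
$\rho_p(L_p)=\End(D_p)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{chain}, $\wh{g^2X}=g\zeta$ with
$\zeta=g\wh X+2\Lambda_X(g,\cdot)$. So $\rho_p(g^2X)$ is the map
$v\mapsto-v(g)\zeta(p)$. Its square is zero, because
$\zeta(g)=g\wh X(g)$ vanishes at $p$.

\smallskip
(b) Bracketing with any $W\in L_p$ preserves $J_p\E$, and so acts on the
line $E_p$ by a scalar $\chi(W)$:
\[
[W,Y](p)=\chi(W)Y(p)\qquad(Y\in\E).
\]
Suppose that $\chi(W)\ne0$. Taking $Y=W$ gives $W(p)=0$. For every
$Y\in L_p$ we then have $\chi(W)Y(p)=-\chi(Y)W(p)=0$. This proves that
\begin{equation}\label{alt}
\chi=0\qquad\text{or}\qquad L_p\subset J_p\E .
\end{equation}
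In the second case the $L_p$-module $E_p=\E/J_p\E$ is a quotient of
$D_p=\E/L_p$, so $\chi(W)$ is an eigenvalue of $\rho_p(W)$. In both
cases $\chi(W)=0$ if $\rho_p(W)$ is nilpotent.

\smallskip
(c) Let $p$ be modular and $g\in J_p$. Since
$[gX,Y]=g[X,Y]-\wh Y(g)X$, the operator $\rho_p(gX)$ is
$v\mapsto-v(g)\wh X(p)$. Such operators span $\End(D_p)$.

Conversely, let $\rho_p(L_p)=\End(D_p)$. We may assume that $\rank E=1$.
Choose $W\in L_p$ with $\rho_p(W)=\mathrm{id}$. If $\chi$ were zero, the
value of a bracket at $p$ would depend only on the classes of its
arguments in $D_p$, and we would get
\[
0=[W,[X,Y]](p)=[[W,X],Y](p)+[X,[W,Y]](p)=2[X,Y](p)
\]
for all $X,Y$, contrary to \eqref{nonzero}. So $L_p\subset J_p\E$ by
\eqref{alt}. The proper subspace $J_p\E/L_p$ of $D_p$ is invariant under
$\rho_p(L_p)=\End(D_p)$, hence zero.
\end{proof}

\section{Isomorphisms}

Let $E_i\to N_i$, $i=1,2$, be Lie QD-algebroids of class $\cC$, and let
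$S_i\subset N_i$ be the open supports of their anchors.

\begin{theo}[Grabowski \cite{G07}]\label{main}
For every Lie algebra isomorphism $\Phi:\wE_1\to\wE_2$ there is a
diffeomorphism $\varphi:S_1\to S_2$ of class $\cC$ such that
$\Phi(\xi)=\varphi_*\xi$ on $S_2$ for all $\xi\in\wE_1$.
\end{theo}

By Theorem~\ref{points}, the kernel of the anchor is the intersection of
the members of $\Sp(\E_i)$. An isomorphism $\E_1\to\E_2$ therefore
descends to an isomorphism $\wE_1\to\wE_2$, and Theorem~\ref{main} has
the following consequence.

\begin{cor}\label{base}
Every Lie algebra isomorphism $\E_1\to\E_2$ induces a diffeomorphism
$S_1\to S_2$ of class $\cC$. If neither anchor vanishes at any point,
this is a diffeomorphism $N_1\to N_2$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{main}]
Corollary~\ref{hatpoints} provides a bijection $\varphi:S_1\to S_2$ with
\begin{equation}\label{zeros}
\xi(p)=0\iff\Phi(\xi)(\varphi(p))=0\qquad(\xi\in\wE_1,\ p\in S_1).
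\end{equation}
Put $\psi=\varphi^{-1}$, and choose a $\K$-linear map $\E_1\to\E_2$,
$X\mapsto X'$, such that $\wh{X'}=\Phi(\wh X)$. For $q=\varphi(p)$, the
map $\Phi$ induces an isomorphism $D_p\to D_q$ which carries $\rho_p(W)$
to $\rho_q(W')$ and $\rho_p(L_p)$ onto $\rho_q(L_q)$.

\medskip\noindent
\emph{Step 1: $f\circ\psi$ is of class $\cC$ for every $f\in\cC(N_1)$.}

Suppose first that one of the two bundles has rank greater than $1$. By
Lemma~\ref{iso}(c), $p$ is modular if and only if $\varphi(p)$ is, so
every $p\in S_1$ is modular. Thus $(f-f(p))X\in L_p$, and \eqref{zeros}
gives
\[
\Phi(\wh{fX})=(f\circ\psi)\,\Phi(\wh X)\quad\text{on }S_2 .
\]
At any given point of $S_2$ some $\Phi(\wh X)$ is non-zero, so
$f\circ\psi$ is of class $\cC$.

Now let both bundles have rank $1$. For $p\in S_1$ consider the
skew-symmetric bilinear map on $\E_1$ given by
\[
\beta_p(X,Y)=[X',Y'](\varphi(p)).
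\]
The sections $g^2Y$ with $g\in J_p$ span $J_p^2\E_1$. By
Lemma~\ref{iso}(a) for $E_1$ and Lemma~\ref{iso}(b) for $E_2$, they lie
in the kernel of $\beta_p$. In particular
\[
0=\beta_p\bigl(X,(f-f(p))^2X\bigr)
 =\beta_p(X,f^2X)-2f(p)\,\beta_p(X,fX)
\]
for all $p\in S_1$, that is,
\begin{equation}\label{quot}
[X',(f^2X)']=2\,(f\circ\psi)\,[X',(fX)']\quad\text{on }S_2 .
\end{equation}

It remains to see that we can divide. Fix $q=\varphi(p)$. Each section of
$E_2$ differs from some $Y'$ by a section with zero anchor, and by
Lemma~\ref{iso}(b) this difference does not affect the values of brackets
at $q$. Hence $\beta_p\ne0$ by \eqref{nonzero}. Choose $X$ outside the
two proper subspaces $\ker\beta_p$ and $J_p\E_1$. Since $X(p)$ spans the
fibre, every $1$-jet of a section at $p$ is the jet of some $fX$. As
$J_p^2\E_1\subset\ker\beta_p$, the linear map $f\mapsto\beta_p(X,fX)$ is
non-zero. For $f$ outside its kernel, $[X',(fX)']$ does not vanish at
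$q$, so $f\circ\psi$ is of class $\cC$ near $q$ by \eqref{quot}. Such
functions $f$ span $\cC(N_1)$, and Step~1 is complete.

\smallskip
Taking for $f$ the coordinates in (A), we see that $\psi$ is of class
$\cC$. The same argument for $\Phi^{-1}$ applies to $\varphi$. We use this
diffeomorphism to identify $S_1$ and $S_2$ with one manifold $S$.

\medskip\noindent
\emph{Step 2: $\Phi(\eta)=\eta$ on $S$ for every $\eta\in\wE_1$.}

Put $\delta=\Phi(\eta)-\eta$. Let $\xi_j\in\wE_1$ be finitely many vector
fields, and let $h_j$ be functions of class $\cC$ on an open set
$O\subset S$. We claim that, on $O$,
\begin{equation}\label{diff}
\sum h_j\xi_j=0\quad\Longrightarrow\quad\sum\delta(h_j)\,\xi_j=0 .
\end{equation}
Indeed, \eqref{zeros}, applied at each point, turns the first relation
into $\sum h_j\Phi(\xi_j)=0$. Bracketing with $\Phi(\eta)$ and using
\eqref{zeros} again, we get
\[
\sum\bigl(\Phi(\eta)(h_j)\,\xi_j+h_j[\eta,\xi_j]\bigr)=0 .
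\]
Subtracting $[\eta,\sum h_j\xi_j]=0$ proves \eqref{diff}.

Now let $f\in\cC(N_1)$ and $O=\{p\in S:\delta(f)(p)\ne0\}$. By
\eqref{chain}, every $X\in\E_1$ satisfies
\[
\wh{f^2X}-2f\,\wh{fX}+f^2\wh X=0 .
\]
Applying \eqref{diff} and dividing by $-2\delta(f)$ gives
$\wh{fX}-f\wh X=0$ on $O$. Applying \eqref{diff} once more gives
$\wh X=0$ on $O$. Since $X$ is arbitrary and $O\subset S$, the set $O$ is
empty. This holds for every $f$, so $\delta=0$.
\end{proof}

\begin{rem}
(a) The quadratic relation of Step~2, and the idea of bracketing it with
$\eta$, come from \cite{G07}, where that relation is also the starting
point for regularity. As an equation for the number $f(p)$, it has a
double root wherever $\Lambda_X(f,\cdot)$ vanishes, and this is what leads
to Joris's theorem. Equation \eqref{quot} is linear in $f\circ\psi$
because its quadratic term has the coefficient $[X',X']=0$. The
alternative \eqref{alt} behind it is a pointwise form of Kirillov's
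division of the leaves into locally conformally symplectic and contact
ones \cite{Ki}.

\smallskip\noindent
(b) The ranks may be allowed to vary between connected components. Over
a component of $S_2$ where $\rank E_2>1$, the first argument of Step~1
applies unchanged. Where $\rank E_2=1$, equation \eqref{quot} holds, and
the rank of $E_1$ at $p$ was used only to find $X$ and $f$ with
$\beta_p(X,fX)\ne0$. If that rank exceeds $1$, then $p$ and $q$ are
modular, and any $X$, $f$ with $\wh X(f)(p)\ne0$ will do: we have
$[X,fX]=\wh X(f)X\notin L_p$, so
$[X',(fX)']\notin L_q\supset J_q\E_2$.
\end{rem}

The anchor of a contact bracket vanishes nowhere, and that of a Poisson
bracket vanishes only at the zeros of the Poisson tensor. So
Corollary~\ref{base} includes the two applications given in \cite{G07}.

\begin{cor}
Let each of $N_1$ and $N_2$ carry a contact form or a Poisson tensor
without zeros, of class $\cC$. If the resulting Lie algebras $\cC(N_1)$
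and $\cC(N_2)$ are isomorphic, then there is a diffeomorphism
$N_1\to N_2$ of class $\cC$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{Am} I.~Amemiya, \emph{Lie algebra of vector fields and complex
structure}, J. Math. Soc. Japan \textbf{27} (1975), 545--549.

\bibitem{AM} I.~Amemiya and K.~Masuda, \emph{On Joris' theorem on
differentiability of functions}, Kodai Math. J. \textbf{12} (1989),
92--97.

\bibitem{AG} C.~J.~Atkin and J.~Grabowski, \emph{Homomorphisms of the Lie
algebras associated with a symplectic manifold}, Compositio Math.
\textbf{76} (1990), 315--349.

\bibitem{Ca} H.~Cartan, \emph{Vari\'et\'es analytiques r\'eelles et
vari\'et\'es analytiques complexes}, Bull. Soc. Math. France \textbf{85}
(1957), 77--99.

\bibitem{G78} J.~Grabowski, \emph{Isomorphisms and ideals of the Lie
algebras of vector fields}, Invent. Math. \textbf{50} (1978), 13--33.

\bibitem{G85} J.~Grabowski, \emph{The Lie structure of $C^*$ and Poisson
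algebras}, Studia Math. \textbf{81} (1985), 259--270.

\bibitem{G00} J.~Grabowski, \emph{Isomorphisms of Poisson and Jacobi
brackets}, Banach Center Publ. \textbf{51} (2000), 79--85.

\bibitem{G03} J.~Grabowski, \emph{Quasi-derivations and QD-algebroids},
Rep. Math. Phys. \textbf{52} (2003), 445--451.

\bibitem{G07} J.~Grabowski, \emph{Local Lie algebra determines base
manifold}, in: From Geometry to Quantum Mechanics, Progr. Math.
\textbf{252}, Birkh\"auser, Boston, 2007, 131--145; arXiv:math/0506565.

\bibitem{GG} J.~Grabowski and K.~Grabowska, \emph{The Lie algebra of a
Lie algebroid}, Banach Center Publ. \textbf{54} (2001), 43--50;
arXiv:math/0203053.

\bibitem{Gr} H.~Grauert, \emph{On Levi's problem and the imbedding of
real-analytic manifolds}, Ann. of Math. \textbf{68} (1958), 460--472.

\bibitem{Ho} L.~H\"ormander, \emph{An Introduction to Complex Analysis in
Several Variables}, 3rd ed., North-Holland, Amsterdam, 1990.

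\bibitem{Jo} H.~Joris, \emph{Une $C^\infty$-application non-immersive qui
poss\`ede la propri\'et\'e universelle des immersions}, Arch. Math.
(Basel) \textbf{39} (1982), 269--277.

\bibitem{KMW} Y.~Karshon, D.~Miyamoto and J.~Watts, \emph{Diffeological
submanifolds and their friends}, arXiv:2204.10381.

\bibitem{Ki} A.~A.~Kirillov, \emph{Local Lie algebras}, Russian Math.
Surveys \textbf{31} (1976), no.~4, 55--75.

\bibitem{O} H.~Omori, \emph{Infinite Dimensional Lie Transformation
Groups}, Lecture Notes in Math. \textbf{427}, Springer, Berlin, 1974.

\bibitem{PS} M.~E.~Shanks and L.~E.~Pursell, \emph{The Lie algebra of a
smooth manifold}, Proc. Amer. Math. Soc. \textbf{5} (1954), 468--472.

\end{thebibliography}

\end{document}
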